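\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A point vortex in the half-plane]{The Navier--Stokes equations in $\R^2_+$ with point vortex initial data: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yue and Zhang, and Dalibard and Gallay, proved that the Navier--Stokes equations in a half-plane with the no-slip condition have a unique global solution issuing from a point vortex of arbitrary circulation. We give a short proof of this theorem by one contraction argument for the velocity in Kato's $L^4$ space. On this space, the linearization at the Lamb--Oseen vortex in the whole plane is inverted by means of a single energy estimate, and the boundary changes it by an operator of small norm. Uniqueness is obtained under a weaker condition at $t=0$ than in the earlier proofs.
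\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem and main result}

We study the velocity $U=(u,v)$ of a fluid of unit viscosity which fills the half-plane $\R^2_+=\{X=(x,y):y>0\}$ and adheres to the wall:
\begin{equation}\label{NS}
\pa_tU-\Delta U+U\cdot\nabla U+\nabla p=0,\qquad \dv U=0,\qquad U|_{y=0}=0.
\end{equation}
The vorticity $\omega=\curl U=\pa_xv-\pa_yu$ solves $\pa_t\omega+U\cdot\nabla\omega=\Delta\omega$. At time zero it is a point vortex $\alpha\delta_{X_0}$, with $\alpha\in\R$ and $X_0\in\R^2_+$. After a translation and a scaling we may take $X_0=(0,20)$, as in \cite{WYZ}. The initial velocity is
\begin{equation}\label{U0}
U_0=(u_0,v_0)=\alpha\big(K(X-X_0)-K(X-X_0^*)\big),\qquad K(X)=\frac{X^\perp}{2\pi|X|^2},
\end{equation}
where $X^\perp=(-y,x)$ and $X^*=(x,-y)$. It belongs to $L^{4/3}(\R^2_+)$. For $\alpha\ne0$ it has infinite energy, and $u_0$ does not vanish on the wall.

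In the whole plane, solutions with a measure as initial vorticity were constructed by Cottet \cite{Cottet} and by Giga, Miyakawa and Osada \cite{GMO}; uniqueness is proved in \cite{GMO} when the atoms are small. Gallay and Wayne \cite{GW} treated one Dirac mass of any size, and Gallagher and Gallay \cite{GG} all finite measures. The solution issuing from $\alpha\delta_{X_0}$ is the Lamb--Oseen vortex $\alpha V$, where
\[
V(t,X)=\frac1{\sqrt t}V^G\Big(\frac{X-X_0}{\sqrt t}\Big),\qquad G(\eta)=\frac1{4\pi}e^{-|\eta|^2/4},\qquad V^G=K*G=\big(1-e^{-|\eta|^2/4}\big)K .
\]

In the half-plane, Abe \cite{Abe} proved global well-posedness for measures with small atomic part. For a point vortex, the smallness condition was removed in two recent papers, both based on the vorticity equation. Wang, Yue and Zhang \cite{WYZ} regularize the data, estimate the solution in three regions, with analytic norms near the wall, and pass to the limit by compactness. Dalibard and Gallay \cite{DG} split the vorticity into a vortex part and a boundary layer part, and solve the resulting coupled system using pointwise bounds on the Stokes kernel. Both proofs need semigroup estimates for the linearization at the Lamb--Oseen vortex which extend those of \cite{GG}.

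Our aim is a simpler proof. Let $S(t)$ be the Stokes semigroup of $\R^2_+$, with the Helmholtz projection included. We call $U$ a \emph{mild solution} on $(0,T]$ if $t^{1/4}\|U(t)\|_{L^4}$ is bounded there and
\begin{equation}\label{mild}
U(t)=S(t)U_0-\int_0^tS(t-s)\dv(U\otimes U)(s)\,ds .
\end{equation}
It is \emph{global} if this holds for every $T$.

\begin{theorem}\label{main}
For every $\alpha\in\R$, the problem \eqref{NS}--\eqref{U0} has a unique global mild solution such that
\begin{equation}\label{class}
\lim_{t\to0^+}t^{1/4}\|U(t)-\alpha V(t)\|_{L^4(\R^2_+)}=0 .
\end{equation}
For $t>0$ it is a strong solution of finite energy. Moreover,
\begin{equation}\label{bounds}
\sup_{t>0}\|U(t)\|_{L^{2,\infty}(\R^2_+)}<\infty,\qquad \sup_{0<t\le T}\|\omega(t)\|_{L^1(\R^2_+)}<\infty\quad\text{for all }T>0,
\end{equation}
and
\begin{equation}\label{limit}
\omega(t)\rightharpoonup\alpha\delta_{X_0}-u_0\,\delta_{\pa\R^2_+}\quad\text{vaguely in }\mathcal M(\overline{\R^2_+})\text{ as }t\to0^+ .
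\end{equation}
\end{theorem}

\begin{remark}
In \cite{WYZ} and \cite{DG} too, uniqueness refers to solutions which are close to the Lamb--Oseen vortex for small times. We check in Section \ref{sec:compare} that every solution in the uniqueness class of \cite{WYZ} satisfies \eqref{mild} and \eqref{class}. Thus Theorem \ref{main} contains \cite[Theorem 1.2]{WYZ}. The condition in \cite{DG} is $\|\omega(t)-\alpha\curl V(t)\|_{L^{4/3}}=O(t^{-\beta})$ for some $\beta<1/4$. It implies \eqref{class} by the Hardy--Littlewood--Sobolev inequality.
\end{remark}

\begin{remark}
No result of \cite{Abe,DG,GG,GW,WYZ} is assumed. Besides textbook inequalities and linear parabolic theory, we use only the classical theory of \eqref{NS} for data of finite energy, recalled in Section \ref{sec:stokes}. We do not recover the analytic estimates near the wall which \cite{WYZ} develops in view of the inviscid limit.
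\end{remark}

\subsection{Main strategies}

Kato's method \cite{Kato} solves \eqref{mild} by contraction in the space $\cX_T$ with norm $\sup_{0<t<T}t^{1/4}\|\cdot\|_{L^4}$. It does not apply directly, because the norm of $\alpha V$ does not decrease with $T$. We subtract a cut-off $\alpha W$ of the Lamb--Oseen vortex and find for $w=U-\alpha W$ an equation
\[
(I-\alpha L)w=b+\text{(a term quadratic in $w$)},
\]
where $L$ is linear and $b$ is small in $\cX_T$ for small $T$. The initial layer at the wall is contained in $b$ and needs no corrector. The task is therefore to invert $I-\alpha L$ when $\alpha$ is large. Let $L_0$ be the analogue of $L$ in the whole plane.

\emph{The operator $I-\alpha L_0$ is invertible.} The tail of $V$ outside $\{|X-X_0|\le\sqrt t/\eps\}$ is small in $\cX_T$. Up to a small error, we thus only have to solve the linearized equation with a force which has compact support in self-similar variables. This can be done with a Gaussian weight, for which the terms containing $\alpha$ drop out of the energy estimate. It follows that $I-\alpha L_0$ is onto for every $\alpha$. Injectivity then comes from continuity in $\alpha$, so no decay has to be proved for a competing solution.

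\emph{The operator $L-L_0$ has norm $O(T^{1/8})$.} For a force supported near $X_0$, we cut off the stream function of the whole-plane Stokes flow. The resulting field solves the Stokes equations in both domains, with nearly the same force. This comparison uses no formula for the Stokes kernel.

The Gaussian cancellation is due to Gallay and Wayne \cite{GW}. That the vortex interacts only weakly with the wall for small times is the guiding idea of both \cite{WYZ} and \cite{DG}. Albritton, Bru\`e and Colombo \cite{ABC} used the same principle to glue self-similar solutions into bounded domains. Passing from a small weighted space to a large space by splitting an operator is in the spirit of Gualdani, Mischler and Mouhot \cite{GMM}. Our contribution is to combine these ideas into the two operator statements above, in one space without spatial weights.

\subsection{Notations}

\begin{enumerate}[label=(\arabic*)]
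\item $\|\cdot\|_p$ is the $L^p$ norm in space, and $(\cdot,\cdot)$ is the $L^2$ pairing. Functions on $\R^2_+$ are extended by zero to $\R^2$.
\item $\nabla^\perp=(-\pa_y,\pa_x)$ and $w\odot z=w\otimes z+z\otimes w$.
\item $B_d$ is the disc of center $X_0$ and radius $d$. We fix $\chi\in C_c^\infty(B_6)$, radial about $X_0$, with $0\le\chi\le1$ and $\chi=1$ on $B_5$.
\item $f_\xi(y)$ is the Fourier transform of $f(x,y)$ in $x$.
\item Constants $C$ may depend on $\alpha$. They do not depend on $T$ unless this is stated.
\end{enumerate}

\section{New formulation and functional framework}

\subsection{The Stokes semigroup and Kato's space}\label{sec:stokes}

Let $L^2_\sigma$ and $H^1_\sigma$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\R^2_+)$. The Stokes operator $A$ is the nonnegative self-adjoint operator on $L^2_\sigma$ given by the form $\|\nabla\phi\|_2^2$ on $H^1_\sigma$. Its domain is $D(A)=H^2\cap H^1_\sigma$, see \cite{Sohr}, and $S(t)=e^{-tA}$. The spectral theorem and Ladyzhenskaya's inequality $\|\phi\|_4^2\le C\|\phi\|_2\|\nabla\phi\|_2$ give
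\begin{equation}\label{S1}
\|S(t)\phi\|_2+t^{1/4}\|S(t)\phi\|_4+t^{1/2}\|\nabla S(t)\phi\|_2\le C\|\phi\|_2 .
\end{equation}
For $f$ in the dual $H^{-1}_\sigma$ of $H^1_\sigma$, define $S(t)f\in L^2_\sigma$ by $(S(t)f,\phi)=(f,S(t)\phi)$. This applies to $f\in L^{4/3}+L^2$ and to $f=\dv F$ with $F\in L^2$, and it sends gradients to zero. By duality and $S(t)=S(t/2)S(t/2)$, \eqref{S1} yields
\begin{equation}\label{S2}
t^{1/2}\|S(t)\dv F\|_2+t^{3/4}\|S(t)\dv F\|_4\le C\|F\|_2,\qquad t^{3/4}\|\nabla S(t)f\|_2\le C\|f\|_{4/3}.
\end{equation}

Weak solutions of the Stokes equations are given by Duhamel's formula. Precisely, let $z\in L^1_{\rm loc}((0,T];L^2_\sigma)$, $f\in L^1(0,T;H^{-1}_\sigma)$ and $z_0\in H^{-1}_\sigma$. If $\frac d{dt}(z,\phi)+(z,A\phi)=(f,\phi)$ and $(z(t),\phi)\to(z_0,\phi)$ as $t\to0$ for all $\phi\in D(A)$, then
\begin{equation}\label{Duhamel}
z(t)=S(t)z_0+\int_0^tS(t-s)f(s)\,ds .
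\end{equation}
Indeed, the spectral projection $\one_{[0,n]}(A)$ turns the equation into a linear ordinary differential equation with bounded generator, and we can let $n\to\infty$.

All of this holds in $\R^2$ as well. There the semigroup is $S_0(t)=e^{t\Delta}\mathbb P$, with $\mathbb P$ the Helmholtz projection.

Let $\cX_T$ and $\cY_T$ be the Banach spaces of measurable fields on $(0,T)\times\R^2$ with norms
\[
\|w\|_{\cX_T}=\operatorname*{ess\,sup}_{0<t<T}t^{1/4}\|w(t)\|_4,\qquad \|F\|_{\cY_T}=\operatorname*{ess\,sup}_{0<t<T}t^{1/2}\|F(t)\|_2 .
\]
For a matrix field $F\in\cY_T$, set
\[
\cD F(t)=-\int_0^tS(t-s)\dv F(s)\,ds,\qquad \cD_0F(t)=-\int_0^tS_0(t-s)\dv F(s)\,ds .
\]
In the first formula $F$ is restricted to $\R^2_+$, and the result is extended by zero. By \eqref{S2} and H\"older's inequality,
\begin{equation}\label{D}
\|\cD F\|_{\cX_T}+\|\cD_0F\|_{\cX_T}\le C_0\|F\|_{\cY_T},\qquad \|w\otimes z\|_{\cY_T}\le\|w\|_{\cX_T}\|z\|_{\cX_T},
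\end{equation}
with an absolute constant $C_0$.

Finally we recall the finite-energy theory \cite{KO,Sohr}. For initial data in $L^2_\sigma$ and any $T$, \eqref{NS} has exactly one weak solution in $L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma)$, called the Leray solution. Its $L^2$ norm does not increase. It is strong, that is, it belongs to $C((0,\infty);D(A))\cap C^1((0,\infty);L^2_\sigma)$.

A mild solution on $(0,T]$ is a Leray solution on $[s,T]$ for every $s>0$. This follows from the linear energy estimate, since $U(s)\in L^2_\sigma$ by \eqref{S2} and $U\otimes U\in L^2(s,T;L^2)$. Consequently, \emph{a mild solution on a short interval has a unique global mild extension, which is strong for $t>0$.}

\subsection{Reformulation around the Lamb--Oseen vortex}

The field $V$ solves the heat equation, and $|\nabla^kV|\le C(|X-X_0|+\sqrt t)^{-1-k}$ for $k=0,1$. Hence
\begin{equation}\label{V}
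\|V\|_{\cX_T}\le C,\qquad \|V(t)\|_{L^4(\R^2\setminus B_d)}\le Cd^{-1/2}\quad\text{for all }t,d>0 .
\end{equation}
Put $W=\chi V$. This is a circular flow with compact support in $\R^2_+$. Thus $\dv W=0$, and $W\cdot\nabla W$ is the gradient of a radial function, so that $\cD(W\otimes W)=0$. Also,
\[
(\pa_t-\Delta)W=-r,\qquad r=2\nabla\chi\cdot\nabla V+V\Delta\chi ,
\]
and $W(t)\to\chi K(\cdot-X_0)$ in $L^{4/3}$ as $t\to0$. By \eqref{Duhamel}, we have $S(t)U_0=\alpha W(t)+b(t)$, where
\[
b(t)=S(t)a+\alpha\int_0^tS(t-s)r(s)\,ds,\qquad a=U_0-\alpha\chi K(\cdot-X_0).
\]
Therefore $U=\alpha W+w$ is a mild solution if and only if $w\in\cX_T$ and
\begin{equation}\label{eqw}
(I-\alpha L)w=b+\cD(w\otimes w),\qquad\text{where}\quad Lw=\cD(W\odot w).
\end{equation}
Note that a solution of \eqref{eqw} vanishes for $y<0$.

\begin{lemma}\label{lem:b}
We have $b(t)\to a$ in $L^2$ as $t\to0$. For $0<t\le T$,
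\[
\|b(t)\|_2+t^{1/8}\|b(t)\|_4+t^{1/4}\|\nabla b(t)\|_2+\|\curl b(t)\|_1\le C(T).
\]
\end{lemma}

\begin{proof}
The field $a$ is smooth on $\overline{\R^2_+}$, divergence-free and tangent to the wall, and $|a|+|\nabla a|=O(|X|^{-2})$. So $a\in L^2_\sigma\cap H^1(\R^2_+)$. Its curl has compact support, and $r(t)$ is bounded in $L^1\cap L^2$. The $L^2$ bound and the convergence are now clear. The bounds on $\nabla b$ and $\curl b$ follow from \eqref{S1} and Lemma \ref{lem:stokes}, and the $L^4$ bound from Ladyzhenskaya's inequality.
\end{proof}

\subsection{The linearized operator}

The main estimate of the paper is the following.

\begin{proposition}\label{prop:inv}
For every $\alpha\in\R$ there are $M,T_0>0$ such that, for $0<T\le T_0$, the operator $I-\alpha L$ is invertible on $\cX_T$ and $\|(I-\alpha L)^{-1}\|\le M$.
\end{proposition}

It rests on two properties of the whole-plane operator $L_0w=\cD_0(V\odot w)$, which is bounded on $\cX_T$ by \eqref{D} and \eqref{V}. They are proved in Sections \ref{sec:vortex} and \ref{sec:wall}.

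\begin{proposition}\label{prop:plane}
For every $\alpha\in\R$ there is $M_0$ such that, for all $T>0$, the operator $I-\alpha L_0$ is invertible on $\cX_T$ and $\|(I-\alpha L_0)^{-1}\|\le M_0$.
\end{proposition}

\begin{proposition}\label{prop:wall}
For $0<T\le1$, the norm of $L-L_0$ on $\cX_T$ is at most $CT^{1/8}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Choose $T_0\le1$ with $|\alpha|M_0CT_0^{1/8}\le1/2$. A Neumann series gives the result with $M=2M_0$.
\end{proof}

\section{Proof of Theorem \ref{main}: existence part}

\subsection{Construction of the solution}\label{sec:fixed}

For $T\le T_0$, equation \eqref{eqw} says that $w$ is a fixed point of
\[
\cT(w)=(I-\alpha L)^{-1}\big(b+\cD(w\otimes w)\big).
\]
Let $\kappa=(4MC_0)^{-1}$. By \eqref{D},
\begin{equation}\label{contraction}
\|\cT(w)-\cT(z)\|_{\cX_T}\le\tfrac12\|w-z\|_{\cX_T}\qquad\text{if }\|w\|_{\cX_T},\|z\|_{\cX_T}\le\kappa .
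\end{equation}
Lemma \ref{lem:b} gives $\|\cT(0)\|_{\cX_T}\le CT^{1/8}$, which is at most $\kappa/2$ for small $T$. Then $\cT$ maps the closed ball of radius $\kappa$ into itself and has a fixed point $w$ there. The restriction of $w$ to a shorter interval $(0,t)$ still solves \eqref{eqw}, so \eqref{contraction} with $z=0$ gives
\begin{equation}\label{w4}
\|w\|_{\cX_t}\le Ct^{1/8}.
\end{equation}
Thus $U=\alpha W+w$ is a mild solution. It satisfies \eqref{class}, because $\|V(t)-W(t)\|_4\le C$ by \eqref{V}. By Section \ref{sec:stokes}, it extends to a global mild solution which is strong for $t>0$.

\subsection{Bounds on the velocity and the vorticity}

Fix any $T>0$. In this subsection $0<t\le T$, and constants may depend on $T$. We have $w=U-\alpha W=b+\cD F$, where
\[
F=\alpha W\odot w+w\otimes w,\qquad f:=\dv F=U\cdot\nabla w+\alpha w\cdot\nabla W .
\]
By \eqref{w4}, $\|w(t)\|_4\le Ct^{-1/8}$, and so $\|F(t)\|_2\le Ct^{-3/8}$. Then \eqref{S2} gives
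\begin{equation}\label{w2}
\|w(t)-b(t)\|_2\le Ct^{1/8}.
\end{equation}
In particular $w$ is bounded in $L^2$. Since $|W|\le C|X-X_0|^{-1}$, and since the energy of $U$ does not increase for $t>0$, the first bound in \eqref{bounds} follows.

Next we show that
\begin{equation}\label{gradw}
\|\nabla w(t)\|_2\le Ct^{-3/8}.
\end{equation}
As $\|\nabla W(t)\|_2\le Ct^{-1/2}$, we have $\|f(t)\|_{4/3}\le Ct^{-1/4}\|\nabla w(t)\|_2+Ct^{-5/8}$. Let $s\le T/2$, and write Duhamel's formula for $w-b$ starting from time $s$. For $s<t\le2s$, Lemma \ref{lem:b}, \eqref{S1}, \eqref{S2} and \eqref{w2} yield
\[
\|\nabla w(t)\|_2\le Cs^{1/8}(t-s)^{-1/2}+Cs^{-1/4}\int_s^t(t-t')^{-3/4}\|\nabla w(t')\|_2\,dt' .
\]
Hence the continuous function $m(\theta)=s^{3/8}\|\nabla w(s+s\theta)\|_2$ satisfies
\[
m(\theta)\le C\theta^{-1/2}+C\int_0^\theta(\theta-\theta')^{-3/4}m(\theta')\,d\theta',\qquad 0<\theta\le1,
\]
with $C$ independent of $s$. Substituting this inequality into itself three times replaces the kernel by a constant. Gronwall's lemma then gives $m(1)\le C$, which is \eqref{gradw}.

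Since $\|W(t)\|_2^2\le C\log(2+1/t)$, we have $\|U(t)\|_2\le Ct^{-1/8}$. Therefore
\[
\|f(t)\|_1\le\|U\|_2\|\nabla w\|_2+|\alpha|\|w\|_2\|\nabla W\|_2\le Ct^{-1/2}.
\]
The function $\curl W=\chi\curl V+\nabla^\perp\chi\cdot V$ is bounded in $L^1$. Lemmas \ref{lem:b} and \ref{lem:stokes} now give the second bound in \eqref{bounds}:
\[
\|\omega(t)\|_1\le|\alpha|\|\curl W(t)\|_1+\|\curl b(t)\|_1+C\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds\le C .
\]

\subsection{Initial condition}

By \eqref{w2} and Lemma \ref{lem:b}, $w(t)\to a$ in $L^2$. Hence $U(t)\to U_0$ in $L^{4/3}+L^2$. Let $\varphi\in C_c^\infty(\R^2)$. Since $U(t)$ vanishes on the wall,
\[
\int_{\R^2_+}\omega(t)\varphi=-\int_{\R^2_+}U(t)\cdot\nabla^\perp\varphi\ \longrightarrow\ -\int_{\R^2_+}U_0\cdot\nabla^\perp\varphi=\alpha\varphi(X_0)-\int_\R u_0(x,0)\varphi(x,0)\,dx .
\]
The $L^1$ bound extends the convergence to all continuous $\varphi$ on $\overline{\R^2_+}$ which vanish at infinity. This proves \eqref{limit}. \qed

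\section{Estimates near the point vortex}\label{sec:vortex}

In this section we work in $\R^2$ and prove Proposition \ref{prop:plane}. We use the self-similar variables $\eta=(X-X_0)/\sqrt t$ and $\tau=\log t$. The first step is to solve the linearized equation when the force is well localized.

\begin{lemma}\label{lem:gauss}
Let $\beta\in\R$ and $F\in\cY_T$. Write $\dv F(t,X)=t^{-3/2}f(\tau,\eta)$, and assume that
\[
N:=\operatorname*{ess\,sup}_{\tau<\log T}\|G^{-1/2}f(\tau)\|_2<\infty .
\]
Then there is $z\in\cX_T$ with $(I-\beta L_0)z=\cD_0F$ and $\|z\|_{\cX_T}\le CN$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We look for $z=t^{-1/2}(K*Z)(\tau,\eta)$, whose curl is $t^{-1}Z(\tau,\eta)$. The equation
\begin{equation}\label{linvort}
(\pa_t-\Delta)\curl z=-\curl\dv(\beta V\odot z+F)
\end{equation}
takes the form
\[
\pa_\tau Z-\dv\big(\nabla Z+\tfrac12\eta Z\big)+\beta\dv\big(ZV^G+G\,(K*Z)\big)=-\curl f .
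\]
Put $Z=Gq$, and let $\|\cdot\|_G$ be the norm of $L^2(G\,d\eta)$. As $\nabla Z+\frac12\eta Z=G\nabla q$, the weak form is
\begin{equation}\label{weak}
\frac d{d\tau}\int Gq\phi+\int G\nabla q\cdot\nabla\phi-\beta\,\mathcal B(q,\phi)=\int f\cdot\nabla^\perp\phi,\qquad \phi\in H^1(G\,d\eta),
\end{equation}
where $\mathcal B(q,\phi)=\int G\,(qV^G+K*Z)\cdot\nabla\phi$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\|K*Z\|_4\le C\|Z\|_{4/3}\le C\|q\|_G .
\end{equation}
Hence $|\mathcal B(q,\phi)|\le C\|q\|_G\|\nabla\phi\|_G$.

We have $\mathcal B(q,q)=0$; this is the cancellation of \cite{GW}. By density, it suffices to check it for $q\in C_c^\infty$. The first term is $\frac12\int GV^G\cdot\nabla(q^2)$, which vanishes since $\dv(GV^G)=0$. For the second, we use $\nabla G=-\frac12\eta G$ and the oddness of $K$:
\[
\int G\,(K*Z)\cdot\nabla q=\frac12\int Z\,\eta\cdot(K*Z)=\frac14\iint(\eta-\eta')\cdot K(\eta-\eta')\,Z(\eta)Z(\eta')\,d\eta\,d\eta'=0 .
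\]

On the subspace $\int Gq=0$, the Gaussian Poincar\'e inequality reads $\|q\|_G^2\le2\|\nabla q\|_G^2$. The bilinear form in \eqref{weak} is therefore bounded and coercive on this subspace. For each large $n$, Lions' theorem \cite[Theorem 10.9]{Brezis} gives a solution $q_n$ of mean zero on $[-n,\log T]$ with $q_n(-n)=0$. (For constant $\phi$, \eqref{weak} holds trivially.) Taking $\phi=q_n$, we get $\frac12\frac d{d\tau}\|q_n\|_G^2+\|\nabla q_n\|_G^2\le N\|\nabla q_n\|_G$. Thus
\[
\frac d{d\tau}\|q_n\|_G^2+\frac12\|q_n\|_G^2\le N^2,\qquad\text{and so}\qquad\|q_n\|_G^2\le2N^2 .
\]
For $n'>n$, the difference $q_{n'}-q_n$ solves \eqref{weak} with $f=0$ for $\tau>-n$. Hence
\[
\|(q_{n'}-q_n)(\tau)\|_G^2\le2N^2e^{-(\tau+n)/2}.
\]

Let $z_n$ be the corresponding velocities, extended by zero to $t<e^{-n}$. By \eqref{HLS}, $\|z_n\|_{\cX_T}\le CN$, and $z_n(t)$ converges in $L^4$ to a limit $z(t)$ for each $t$. Moreover
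\[
z_n=\cD_0\big(\beta V\odot z_n+\one_{\{t>e^{-n}\}}F\big).
\]
Indeed, both sides are divergence-free fields in $L^4$, and by \eqref{linvort} their curls solve the same heat equation with zero data. By \eqref{S2} and dominated convergence, we can let $n\to\infty$ in this identity.
\end{proof}

The next lemma shows that such forces account for all but a small part of $L_0$. Let $\rho_\ell=\ell^{-2}\rho(\cdot/\ell)$ be a standard mollifier, with $\rho$ supported in the unit disc. For $0<\eps<1$ and $w\in\cX_T$, define
\[
F_\eps[w](t)=\rho_{\eps\sqrt t}*\big(\one_{B_{\sqrt t/\eps}}V(t)\odot w(t)\big),\qquad L_\eps w=\cD_0F_\eps[w].
\]

\begin{lemma}\label{lem:split}
The field $F_\eps[w]$ satisfies the assumption of Lemma \ref{lem:gauss} with $N\le C_\eps\|w\|_{\cX_T}$. The norm of $L_0-L_\eps$ on $\cX_T$ is at most $C\eps^{1/4}$. Neither constant depends on $T$.
\end{lemma}

\begin{proof}
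Let $F=\one_{B_{\sqrt t/\eps}}V\odot w$, so that $\|F\|_{\cY_T}\le C\|w\|_{\cX_T}$. The profile $f$ of $\dv F_\eps[w]$ is supported in $|\eta|\le\eps^{-1}+\eps$, and
\[
\|f(\tau)\|_2=t\,\|\dv F_\eps[w](t)\|_2\le C\eps^{-1}\|F\|_{\cY_T}.
\]
This proves the first assertion.

By \eqref{V} with $d=\sqrt t/\eps$, we have $\|V\odot w-F\|_{\cY_T}\le C\eps^{1/2}\|w\|_{\cX_T}$. In view of \eqref{D}, it remains to estimate the error due to mollification. We use $\dot H^{1/2}(\R^2)\subset L^4$ and $|1-\hat\rho(k)|\le C|k|^{1/4}$, where the hat is the Fourier transform on $\R^2$. For $\sigma,\ell>0$,
\[
\|S_0(\sigma)\dv(F-\rho_\ell*F)\|_4\le C\ell^{1/4}\big\||k|^{7/4}e^{-\sigma|k|^2}\hat F\big\|_2\le C\ell^{1/4}\sigma^{-7/8}\|F\|_2 .
\]
Taking $\sigma=t-s$ and $\ell=\eps\sqrt s$, we obtain
\[
\|\cD_0(F-F_\eps[w])(t)\|_4\le C\eps^{1/4}\|F\|_{\cY_T}\int_0^t(t-s)^{-7/8}s^{-3/8}\,ds\le C\eps^{1/4}t^{-1/4}\|w\|_{\cX_T}.\qedhere
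\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Fix $\eps$, depending only on $\alpha$, such that $|\alpha|\|L_0-L_\eps\|\le1/2$. Let $|\beta|\le|\alpha|$.

\emph{Surjectivity.} Given $w_*\in\cX_T$, a Neumann series provides $w$ with
\[
w-\beta(L_0-L_\eps)w=w_*,\qquad \|w\|_{\cX_T}\le2\|w_*\|_{\cX_T}.
\]
Lemma \ref{lem:gauss}, applied to $\beta F_\eps[w]$, provides $z$ with $(I-\beta L_0)z=\beta L_\eps w$. Therefore
\begin{equation}\label{onto}
(I-\beta L_0)(w+z)=w_*,\qquad\|w+z\|_{\cX_T}\le M_0\|w_*\|_{\cX_T},
\end{equation}
where $M_0$ depends only on $\alpha$.

\emph{Injectivity.} If $I-\beta L_0$ is invertible, then \eqref{onto} shows that its inverse has norm at most $M_0$. So $I-\beta'L_0$ is invertible whenever $|\beta'-\beta|M_0\|L_0\|<1$. Starting from $\beta=0$, we reach $\beta=\alpha$ in finitely many steps of equal length.
\end{proof}

\section{Estimates of the boundary effect}\label{sec:wall}

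In this section we prove Proposition \ref{prop:wall}. The point is that, for a short time, a force concentrated near $X_0$ produces almost the same Stokes flow in $\R^2_+$ as in $\R^2$.

\begin{lemma}\label{lem:local}
Let $0<d,T\le1$, and let $F\in\cY_T$ vanish outside $B_d$. Then
\[
\|(\cD-\cD_0)F\|_{\cX_T}\le C(d+T^{1/2})\|F\|_{\cY_T}.
\]
\end{lemma}

\begin{proof}
On $\R^2$, define
\[
h=-\Delta^{-1}\curl\dv F,\qquad \psi(t)=\int_0^te^{(t-s)\Delta}h(s)\,ds .
\]
The operator $\Delta^{-1}\curl\dv$ is a bounded Fourier multiplier, so $\|h\|_{\cY_T}\le C\|F\|_{\cY_T}$. Standard estimates for the heat equation give $\psi\in L^2_{\rm loc}((0,T];H^2)$ and
\begin{equation}\label{psi}
t^{-1/2}\|\psi(t)\|_2+\|\nabla\psi(t)\|_2\le C\|F\|_{\cY_T}.
\end{equation}
Let $J$ be the constant matrix such that $-\dv(\varphi J)=\nabla^\perp\varphi$ for all scalar $\varphi$. The fields $-\dv F$ and $\nabla^\perp h$ differ by the gradient of an $L^2$ function. Hence $\cD F=\cD(hJ)$ and $\cD_0F=\cD_0(hJ)$.

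Now consider $z=\nabla^\perp(\chi\psi)$. It is divergence-free, it is supported in $B_6$, and it tends to zero in $H^{-1}$ as $t\to0$. It satisfies
\[
(\pa_t-\Delta)z=\nabla^\perp(h-g),\qquad g=(1-\chi)h+2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi .
\]
Thus $z$ solves the Stokes equations both in $\R^2_+$, with the no-slip condition, and in $\R^2$. By \eqref{Duhamel}, $\cD((h-g)J)=z=\cD_0((h-g)J)$. In other words,
\begin{equation}\label{identity}
(\cD-\cD_0)F=(\cD-\cD_0)(gJ).
\end{equation}

Away from the origin, the kernel of $\Delta^{-1}\curl\dv$ is $O(|X|^{-2})$. So $|h(t,X)|\le C\|F(t)\|_1|X-X_0|^{-2}$ outside $B_5$, and
\[
\|(1-\chi)h(t)\|_2\le C\|F(t)\|_1\le Cd\,\|F(t)\|_2 .
\]
With \eqref{psi}, this gives $\|g\|_{\cY_T}\le C(d+T^{1/2})\|F\|_{\cY_T}$. The lemma follows from \eqref{identity} and \eqref{D}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
Take $d=T^{1/4}$. Since $W=V$ on $B_d$,
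\[
(L-L_0)w=(\cD-\cD_0)(\one_{B_d}V\odot w)+\cD(\one_{\R^2\setminus B_d}W\odot w)-\cD_0(\one_{\R^2\setminus B_d}V\odot w).
\]
We apply Lemma \ref{lem:local} to the first term. For the other two we use \eqref{D}, \eqref{V} and $|W|\le|V|$. The result is
\[
\|(L-L_0)w\|_{\cX_T}\le C\big(d+T^{1/2}+T^{1/4}d^{-1/2}\big)\|w\|_{\cX_T}\le CT^{1/8}\|w\|_{\cX_T}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: uniqueness part}

\subsection{Uniqueness of mild solutions}

Let $U$ be the solution constructed in Section \ref{sec:fixed}. The next statement completes the proof of Theorem \ref{main}.

\begin{proposition}\label{prop:unique}
If $U'$ is a mild solution on $(0,T]$ which satisfies \eqref{class}, then $U'=U$ on $(0,T]$.
\end{proposition}

\begin{proof}
The field $w'=U'-\alpha W$ solves \eqref{eqw}. By \eqref{class} and \eqref{V}, $\|w'\|_{\cX_t}\to0$ as $t\to0$. For small $t$, both $w$ and $w'$ are thus fixed points of $\cT$ in the ball of radius $\kappa$ of $\cX_t$, and they agree by \eqref{contraction}. The extension to later times is unique by Section \ref{sec:stokes}.
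\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:inv} does not use the shape of the domain. The contraction argument needs only $\|b\|_{\cX_T}\to0$, which holds for every $a\in L^2_\sigma$ by \eqref{S1} and density. We therefore obtain a unique local mild solution satisfying \eqref{class} in any smooth domain containing $\overline{B_6}$, for any initial velocity in $\alpha\chi K(\cdot-X_0)+L^2_\sigma$. The case of other domains is raised in \cite{DG}. We make no claim about the $L^1$ norm of the vorticity there.
\end{remark}

\subsection{The uniqueness class of Wang, Yue and Zhang}\label{sec:compare}

This subsection serves only to compare statements. We write
\[
BS[g](X)=\int_{\R^2_+}\big(K(X-Y)-K(X-Y^*)\big)g(Y)\,dY .
\]
In \cite[Proposition 8.1]{WYZ}, uniqueness is asserted among solutions $U'=BS[\omega']$ of \eqref{NS} for which a certain functional $E(t)$ tends to zero with $t$. Let $\chi_{vp}$ be the cut-off used there, equal to $1$ on $B_5$ and to $0$ outside $B_6$. Decompose $\omega'=\alpha\chi_{vp}\curl V+\omega_1+\omega_2+\omega_3$, where
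\[
\omega_1=\chi_{vp}(\omega'-\alpha\curl V),\qquad\omega_2=(1-\chi_{vp})\one_{\{y\ge1\}}\omega',\qquad\omega_3=\one_{\{y<1\}}\omega' .
\]
By its definition, $E$ controls the three quantities
\[
\big\|(1+|\eta|)^2\,t\omega_1\big\|_{L^2_\eta},\qquad\|y^2(1+|x|)\omega_2\|_2,\qquad\big\|\|(\omega'-\omega_c)_\xi\|_{L^1_y(0,1)}\big\|_{L^1_\xi\cap L^2_\xi}.
\]
Here $\omega_c$ is an explicit corrector, which satisfies $|(\omega_c)_\xi|\le Ce^{-|\xi|}t^{-1/2}e^{-y^2/4t}$ for $y<1$. By H\"older's inequality, $E(t)\to0$ therefore implies that, as $t\to0$,
\begin{equation}\label{WYZclass}
\begin{gathered}
\|\omega_1\|_1+t^{1/4}\|\omega_1\|_{4/3}\to0,\qquad\|\omega_2\|_{4/3}+\|y\omega_2\|_2\to0,\\
\|y^{1/2}(\omega_3)_\xi\|_{L^2_\xi L^1_y}\to0,\qquad\|(\omega_3)_\xi\|_{L^1_\xi L^1_y}=O(1).
\end{gathered}
\end{equation}

\begin{proposition}
Let $U'=BS[\omega']$ solve \eqref{NS} for $t>0$ and satisfy \eqref{WYZclass}. Then, for small $T$, $U'$ is a mild solution on $(0,T]$ and satisfies \eqref{class}. Hence it coincides with $U$ there, and $U$ is its unique finite-energy continuation.
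\end{proposition}

\begin{proof}
We use the bounds
\[
\|BS[g]\|_4\le C\|g\|_{4/3},\qquad\|BS[g]\|_\infty\le C\|g_\xi\|_{L^1_\xi L^1_y},
\]
\[
\|BS[g]\|_2\le C\min\big(\|yg\|_2,\ \|y^{1/2}g_\xi\|_{L^2_\xi L^1_y}\big).
\]
The first is the Hardy--Littlewood--Sobolev inequality. The second holds because $K_\xi(y)$ is bounded. The third follows by duality from Hardy's inequality and from $|\varphi_\xi(y)|\le y^{1/2}\|\pa_y\varphi_\xi\|_{L^2_y}$, for $\varphi$ vanishing on the wall. Thus $BS[\omega_2+\omega_3]$ is bounded in $L^4$ and tends to zero in $L^2$, while $\|BS[\omega_1]\|_4=o(t^{-1/4})$.

The map $Y\mapsto BS[\delta_Y]$ is continuous from $\overline{B_6}$ to $L^{4/3}(\R^2_+)$. Hence $BS[\omega_1]\to0$ and $BS[\alpha\chi_{vp}\curl V]\to U_0$ in $L^{4/3}$. Finally, $BS[\chi_{vp}\curl V]-V$ is bounded in $L^4(\R^2_+)$. Indeed, it is the sum of $K*((\chi_{vp}-1)\curl V)$ and of an image term which is $O(|X-X_0^*|^{-1})$.

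Altogether, $U'$ satisfies \eqref{class} and tends to $U_0$ in $L^{4/3}+L^2$. For small $T$, it is locally bounded on $(0,T]$ with values in $L^2_\sigma\cap L^4$. As a solution of \eqref{NS}, it satisfies
\[
\frac d{dt}(U',\phi)+(U',A\phi)=(U'\otimes U',\nabla\phi)
\]
for all $\phi\in D(A)$ with bounded support. Such fields are dense in $D(A)$, as one sees by truncating the stream function and using Hardy's inequality. Now \eqref{Duhamel} gives \eqref{mild}, and Proposition \ref{prop:unique} applies.
\end{proof}

\appendix

\section{A technical lemma}

The two $L^1$ estimates below are known, see \cite[(1.13) and Lemma 2.4]{Abe}. We include a proof, based on Ukai's reduction of the Stokes equations to the heat equation \cite{Ukai}. Formula \eqref{Q} is a version of \cite[(1.12)]{Abe}.

\begin{lemma}\label{lem:stokes}
Let $a\in L^2_\sigma\cap H^1(\R^2_+)$ and $f\in L^1\cap L^{4/3}(\R^2_+)$. For all $t>0$,
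\[
\|\nabla S(t)a\|_2\le C(1+t^{-1/4})\|a\|_{H^1(\R^2_+)},
\]
\[
\|\curl S(t)a\|_1\le C\|\curl a\|_{L^1(\R^2_+)},\qquad\|\curl S(t)f\|_1\le Ct^{-1/2}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
All derivatives are taken in $\R^2_+$. Let $\Lambda$ and $\mathcal H$ be the multipliers in $x$ with symbols $|\xi|$ and $-i\operatorname{sgn}\xi$. If $\varphi$ and $g=(\pa_y-\Lambda)\varphi$ belong to $L^2$, then solving the differential equation for each $\xi$ gives
\begin{equation}\label{Poisson}
\varphi(\cdot,y)=-\int_y^\infty e^{-(y'-y)\Lambda}g(\cdot,y')\,dy' .
\end{equation}
By Young's inequality $\|\Lambda\varphi\|_2\le\|g\|_2$, so $\varphi\in H^1$.

For a field $z=(z_1,z_2)$, put $\Phi z=\mathcal Hz_2-z_1$. If $\dv z=0$, then $(\pa_y-\Lambda)\Phi z=\curl z$. By \eqref{Poisson}, $\Phi$ annihilates every $L^2$ field with zero divergence and zero curl, and in particular the pressure gradient of a Stokes flow. So for every $a\in L^2_\sigma$, the function $\Phi S(t)a$ solves the heat equation with the Dirichlet condition. Hence
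\[
\curl S(t)a=Q_t\Phi a,\qquad Q_t:=(\pa_y-\Lambda)e^{t\Delta_D}.
\]
Let $k_t$ be the heat kernel on $\R$. The operator $e^{t\Delta_D}$ is the product of $e^{t\pa_x^2}$ and the integral operator with kernel $k_t(y-y')-k_t(y+y')$. Integrating by parts in $y'$ and using $\pa_y\varphi=g+\Lambda\varphi$, we find
\begin{equation}\label{Q}
\begin{split}
Q_t\varphi=e^{t\pa_x^2}\Big[2k_t(y)\varphi(\cdot,0)&+\int_0^\infty\big(k_t(y-y')+k_t(y+y')\big)g(\cdot,y')\,dy'\\
&+2\int_0^\infty k_t(y+y')\Lambda\varphi(\cdot,y')\,dy'\Big].
\end{split}
\end{equation}
Since $\|k_t\|_2=Ct^{-1/4}$, the trace theorem gives $\|Q_t\varphi\|_2\le C(1+t^{-1/4})\|\varphi\|_{H^1}$. This proves the first estimate, because $\|\nabla z\|_2=\|\curl z\|_2$ on $H^1_\sigma$.

For the $L^1$ estimates, note that $\Lambda k_1=\mathcal Hk_1'$ is bounded and $O(x^{-2})$, being the Hilbert transform of a Schwartz function of mean zero. By scaling,
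\begin{equation}\label{kernel}
\|\Lambda k_t\|_1+\|k_t'\|_1=Ct^{-1/2},\qquad\int_0^\infty\!\!\int_0^\infty k_t(y+y')\,dy\,dy'=Ct^{1/2}.
\end{equation}
Put $P=e^{(t/2)\pa_x^2}$. The Poisson semigroup is a contraction on $L^1(\R)$, so \eqref{Poisson} gives $\|P\varphi(\cdot,y)\|_{L^1_x}\le\|Pg\|_1$ for all $y\ge0$. We write $e^{t\pa_x^2}=P^2$ in \eqref{Q} and use \eqref{kernel} for the last term. This yields
\begin{equation}\label{Q1}
\|Q_t\varphi\|_1\le C\|P(\pa_y-\Lambda)\varphi\|_1 .
\end{equation}
The choice $\varphi=\Phi a$ gives the second estimate.

For the third, we may assume that $f\in C_c^\infty(\R^2_+)$, by \eqref{S2} and Fatou's lemma. Let $a$ be the orthogonal projection of $f$ onto $L^2_\sigma$, so that $S(t)f=S(t)a$ and $\curl a=\curl f$. Put $\varphi=\Phi a+f_1$. Then
\[
(\pa_y-\Lambda)\varphi=\pa_xf_2-\Lambda f_1,\qquad\curl S(t)f=Q_t\varphi-Q_tf_1 .
\]
By \eqref{Q1} and \eqref{kernel}, $\|Q_t\varphi\|_1\le Ct^{-1/2}\|f\|_1$. The same bound for $Q_tf_1$ follows directly from the definition of $Q_t$ and \eqref{kernel}.
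\end{proof}

\end{document}
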